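\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Splitting Guarantees for Prophet Inequalities\\ via a Shifted Dynamic Program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the i.i.d.\ $k$-selection prophet inequality, a decision-maker keeps at most $k$ out of $n$ values revealed one by one, and competes against the sum of the $k$ largest. Brustle, Perez-Salazar and Verdugo [Math.\ Oper.\ Res.\ 2025] proved that, for $n$ large enough, the optimal approximation ratio is at least $1-24k\ln(n)^2/n$ times the sum of $k$ constants defined by a nonlinear system of differential equations. Their argument discretizes the system and fits the result into the dual of an infinite-dimensional linear program.

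In this note, we give a short and self-contained proof of this theorem, including the solvability of the system. The proof also improves the factor to $1-k/n$ and applies to every $n\ge k$. We observe that the value functions of the dynamic program, shifted by one period per remaining selection and interpolated linearly, satisfy a continuous-time Bellman inequality with no error term. The guarantee then follows by differentiating one potential function.
\end{abstract}

\section{Introduction}

Prophet inequalities measure how much is lost by making decisions online \citep{KS77}. In the i.i.d.\ $k$-selection problem, independent non-negative values $X_1,\ldots,X_n$ with a common known distribution arrive in sequence. Each must be kept or discarded on arrival, and at most $k$ can be kept. The benchmark is the expected sum of the $k$ largest values, and $\gamma_{n,k}$ denotes the largest fraction of it that can be guaranteed for every distribution.

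The case $k=1$ is well understood. \citet{HK82} and \citet{Kertz86} identified the limit of $\gamma_{n,1}$, approximately $0.745$, through a differential equation, and \citet{CFHOV21} showed that this ratio is achievable for every $n$. For general $k$, \citet{BPV25} extended the Hill and Kertz equation to the following system on $[0,1)$, with parameters $\theta_1,\ldots,\theta_k>0$:
\begin{align}
(\Gamma_k(-\ln y_k))' &= k!\,\bigl(1-1/(k\theta_k)\bigr)-\Gamma_{k+1}(-\ln y_k),\label{ode1}\\
(\Gamma_k(-\ln y_j))' &= k!-\Gamma_{k+1}(-\ln y_j)-\frac{\theta_{j+1}}{\theta_j}\bigl(k!-\Gamma_{k+1}(-\ln y_{j+1})\bigr),\quad j\in[k-1],\label{ode2}\\
y_j(0)&=1,\qquad \lim_{t\uparrow1}y_j(t)=0,\qquad j\in[k].\label{ode3}
\end{align}
Here $\Gamma_\ell(x)=\int_x^\infty u^{\ell-1}e^{-u}\dd u$ and $[k]=\{1,\ldots,k\}$. Their main theorem says that the system is solvable for some $\theta^\star$, and that there is $n_0=n_0(k)$ such that
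\begin{equation}\label{eq:bpv}
\gamma_{n,k}\ge\Bigl(1-24k\frac{\ln(n)^2}{n}\Bigr)\sum_{j=1}^k\theta_j^\star\qquad\text{for every }n\ge n_0.
\end{equation}
For $k=2$, they report that the sum is approximately $0.829$.

Most of the effort in their proof goes into passing between discrete and continuous time. The system is solved as a limit of Euler schemes. Its solution is then sampled on a grid, and the resulting errors are controlled by estimates near both endpoints and repaired inside a dual linear program. This raises a natural question: \emph{Can the nonlinear system be applied to the dynamic program directly, without being discretized?} We show that it can.

\subsection{Our Contributions and Techniques}

\noindent{\bf A Guarantee for Every $n$.} We prove that $\gamma_{n,k}\ge(1-k/n)\sum_{j=1}^k\theta_j^\star$ whenever $n\ge k$. This gives \eqref{eq:bpv} with $n_0=\max\{k,2\}$. The only outside results we use are Peano's existence theorem and R\'enyi's representation of exponential order statistics.

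\medskip
\noindent{\bf Shifting the Dynamic Program.} We leave the system as it is and move the dynamic program to continuous time. Let $V_j(r)$ be the optimal reward with $j$ selections and $r$ values to go. The new ingredient is that the shifted functions $s\mapsto V_j(j+s)$, interpolated linearly, satisfy the Bellman inequality of a model with Poisson arrivals. The only property needed for this, beyond the recursion itself, is that $V_j(r)$ is monotone. The shift uses up $k$ of the $n$ periods, and this accounts for the factor $1-k/n$.

\medskip
\noindent{\bf Solving the System by Shooting.} After a change of variables, each equation of the system reads $z'=\lambda f-L(z)$, where $L$ is bounded and non-decreasing and $f$ comes from the previous equation. Solutions of such an equation depend monotonically and continuously on $\lambda$. The intermediate value theorem then gives $\theta^\star$, which we also show to be unique.

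\subsection{Related Work}

The guarantee $\gamma_{n,k}\ge1-k^ke^{-k}/k!$ holds for all $n$ (see, e.g., \citealp{Yan11}). \citet{JMZ23} characterize $\gamma_{n,k}$ by a semi-infinite linear program, and \citet{KM26} study the ratio for a fixed distribution as $n$ grows.

The two works closest to ours are \citet{BPV25} and \citet{MGLP25}. The system, and the idea of assigning a share $\theta_j$ of the guarantee to each number of remaining selections, are taken from the former, which builds on the quantile methods of \citet{CFHOV21} and \citet{PST25}. Our potential argument is a continuous-time counterpart of their weak duality computation. \citet{MGLP25} independently obtained the bound $\liminf_n\gamma_{n,k}\ge\sum_j\theta_j^\star$, as a case of a more general result, by studying the limit of a discrete boundary value problem. We borrow from them the coordinates based on Gamma quantiles. The divergent integral in Section~\ref{sec:nls} also appears in their analysis.

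Continuous time is a standard tool in optimal stopping. The Bellman equation for Poisson arrivals goes back at least to \citet{Karlin62}, and \citet{FR11} approximate multiple stopping problems by their Poisson limits. For $k=1$, \citet{Allaart07} transfers the Hill and Kertz bound from discrete to Poisson arrivals, which is the direction opposite to ours, and \citet{PT22} recover the ratio $0.745$ using continuous arrival times. \citet{Ano26} compares discrete and Poisson values in last-success problems. We have not found the shifted interpolation in earlier work.

\section{Preliminaries}

Let $X$ have a distribution $F$ on $\RR_+$ with finite positive mean; atoms are allowed. Put $h(q)=F^{-1}(1-q)$ for $q\in(0,1)$ and $h(q)=0$ for $q\ge1$. Then $h$ is non-increasing, and $X$ is distributed as $h(U)$ for $U$ uniform on $(0,1)$. The optimal reward $V_j(r)$ with at most $j$ selections from $r$ values is non-decreasing in both $j$ and $r$. It satisfies $V_0(r)=V_j(0)=0$ and, for $j\ge1$,
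\begin{equation}\label{eq:dp}
V_j(r+1)=V_j(r)+\EE\bigl[(X+V_{j-1}(r)-V_j(r))^+\bigr].
\end{equation}
If $\OPT_{n,k}$ denotes the expected sum of the $k$ largest of $n$ values, then $\gamma_{n,k}=\inf_F V_k(n)/\OPT_{n,k}$.

Let $S$ be a sum of $k$ independent standard exponential variables. Its distribution function is $G(x)=1-\Gamma_k(x)/(k-1)!$ for $x\ge0$. Define $L(z)=\int_0^zG^{-1}(s)\dd s$ for $z\in[0,1]$, so that
\begin{equation}\label{eq:L}
L(G(x))=\int_0^xu\,G'(u)\dd u=k-\frac{\Gamma_{k+1}(x)}{(k-1)!}.
\end{equation}
The function $L$ increases continuously from $L(0)=0$ to $L(1)=k$, and $L'=G^{-1}$ on $[0,1)$.

A \emph{solution} of \eqref{ode1}--\eqref{ode3} consists of positive numbers $\theta_j$ and continuous functions $y_j:[0,1)\to(0,1]$, with $\Gamma_k(-\ln y_j)$ differentiable, that satisfy the equations.\footnote{The range $(0,1]$ keeps the arguments of the gamma functions non-negative. The solution used by \citet{BPV25} is non-increasing, so it is of this kind.} Set $x_j=-\ln y_j$ and $z_j=G(x_j)$, with $z_j(1)=1$. Dividing \eqref{ode1} and \eqref{ode2} by $(k-1)!$ and using \eqref{eq:L}, we see that the system is equivalent to
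\begin{equation}\label{eq:nls}
\theta_jz_j'=f_{j+1}-f_j,\qquad z_j(0)=0,\qquad z_j(1)=1,\qquad j\in[k],
\end{equation}
where
\[
f_j=\theta_jL(z_j)\ \text{ for }j\in[k],\qquad f_{k+1}\equiv1,
\]
and the unknown functions $z_j$ are continuous on $[0,1]$ and map $[0,1)$ into $[0,1)$. Since the right-hand sides are continuous, each $z_j$ is $C^1$ on $[0,1]$.

\section{Lower Bound on the Approximation Ratio}

Our goal is the following theorem.

\begin{theorem}\label{thm:main}
For every $k\ge1$, there is exactly one vector $\theta^\star$ for which \eqref{ode1}--\eqref{ode3} has a solution, and for every $n\ge k$,
\[
\gamma_{n,k}\ge\Bigl(1-\frac kn\Bigr)\sum_{j=1}^k\theta_j^\star.
\]
In particular, \eqref{eq:bpv} holds with $n_0=\max\{k,2\}$.
\end{theorem}

Section~\ref{sec:warm} explains where the argument comes from and is not used afterwards. The proof occupies Sections~\ref{sec:main} and~\ref{sec:nls}.

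\subsection{Warm-Up: Poisson Arrivals}\label{sec:warm}

Imagine that values arrive at rate $m$ during the time interval $[0,1]$. Suppose that, with $j$ selections left at time $t$, we accept a value $h(q)$ when $mq\le x_j(t)$. Let $f_j(t)$ be the probability that fewer than $j$ selections are left. Then $p_j=f_{j+1}-f_j$ is the probability that exactly $j$ are left, and $f_j'=x_jp_j$.

System \eqref{eq:nls} asks that $p_j\dd t=\theta_j\dd G(x_j)$. In words, the policy spends expected time $\theta_j$ in state $j$, and during that time its threshold is distributed as $S$. The prophet can be described by a threshold with this same distribution, applied during the whole interval. Hence the policy earns a fraction $\sum_j\theta_j$ of the prophet's reward.

The obstacle in discrete time is that several Poisson arrivals may be accepted within a window of length $1/m$, whereas one period offers only one value. To compensate, we set aside one spare period for each remaining selection.

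\subsection{Main Analysis}\label{sec:main}

All that we need to know about the system is the following lemma, proved in Section~\ref{sec:nls}.

\begin{lemma}\label{lem:nls}
System \eqref{eq:nls} has exactly one solution $(\theta^\star,z)$, and every $z_j$ is non-decreasing.
\end{lemma}

Fix $F$ and $n>k$, and define
\[
m=n-k,\qquad R(x)=\int_0^xh(u/m)\dd u\quad\text{for }x\ge0.
\]
The function $R$ is continuous, bounded and non-decreasing. The first two steps bound $V_k(n)$ from below in terms of $\EE[R(S)]$, and the third bounds $\OPT_{n,k}$ from above in terms of the same quantity.

\medskip
\noindent{\bf First step: The shifted dynamic program.} Extend each $V_j$ to $\RR_+$ by linear interpolation, which preserves monotonicity in $j$ and in $r$. For $j\in\{0,\ldots,k\}$ and $t\in[0,1]$, let
\[
W_j(t)=V_j\bigl(j+m(1-t)\bigr).
\]
Note that $W_0\equiv0$ and $W_k(0)=V_k(n)$.

\begin{lemma}\label{lem:shift}
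For every $j\in[k]$, every $x\ge0$, and every $t\in[0,1]$ such that $mt$ is not an integer,
\[
W_j'(t)-x\bigl(W_j(t)-W_{j-1}(t)\bigr)\le-R(x).
\]
\end{lemma}

\begin{proof}
Let $D=W_j(t)-W_{j-1}(t)$, which is non-negative by monotonicity, and let $r$ be the integer with $r<j+m(1-t)<r+1$. Then $W_j(t)\ge V_j(r)$. Because of the shift, we also have $j-1+m(1-t)<r$, and so $W_{j-1}(t)\le V_{j-1}(r)$. Therefore $D\ge V_j(r)-V_{j-1}(r)$, and \eqref{eq:dp} gives
\[
-W_j'(t)=m\bigl(V_j(r+1)-V_j(r)\bigr)\ge m\,\EE[(X-D)^+]=\int_0^\infty\bigl(h(u/m)-D\bigr)^+\dd u\ge R(x)-xD.
\]
The second equality uses that $D\ge0$ and that $h$ vanishes on $[1,\infty)$. The last inequality restricts the integral to $[0,x]$ and drops the positive part.
\end{proof}

\noindent{\bf Second step: A potential function.} We now average these inequalities, with weights supplied by the nonlinear system.

\begin{lemma}\label{lem:alg}
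It holds that $V_k(n)\ge\EE[R(S)]\sum_{j=1}^k\theta_j^\star$.
\end{lemma}

\begin{proof}
Take the solution from Lemma~\ref{lem:nls}, with $x_j=G^{-1}(z_j)$ on $[0,1)$, and define
\[
p_j=f_{j+1}-f_j=\theta_j^\star z_j'\ge0,\qquad \Psi=\sum_{j=1}^kp_jW_j\ge0.
\]
Since $f_j(0)=0$ for $j\in[k]$ and $f_{k+1}(0)=1$, we have $\Psi(0)=W_k(0)=V_k(n)$. On $[0,1)$, the chain rule gives $f_j'=\theta_j^\star G^{-1}(z_j)z_j'=x_jp_j$ for $j\in[k]$. Thus $\Psi$ is continuous and piecewise $C^1$ on $[0,T]$ for each $T<1$. Using $f_{k+1}'=0$, $W_0=0$ and Lemma~\ref{lem:shift}, we get, except at finitely many points,
\[
\Psi'=\sum_{j=1}^k\bigl(p_jW_j'+(f_{j+1}'-f_j')W_j\bigr)=\sum_{j=1}^kp_j\bigl(W_j'-x_j(W_j-W_{j-1})\bigr)\le-\sum_{j=1}^kp_jR(x_j).
\]
Integrating over $[0,T]$ and discarding $\Psi(T)\ge0$ yields
\[
V_k(n)\ge\sum_{j=1}^k\theta_j^\star\int_0^TR\bigl(G^{-1}(z_j(t))\bigr)z_j'(t)\dd t=\sum_{j=1}^k\theta_j^\star\int_0^{z_j(T)}R(G^{-1}(s))\dd s.
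\]
As $T\uparrow1$, each integral on the right tends to $\int_0^1R(G^{-1}(s))\dd s=\EE[R(S)]$.
\end{proof}

\noindent{\bf Third step: The benchmark.} We use the representation of \citet{Renyi53}: if $E_1,\ldots,E_N$ are independent standard exponential variables and $k\le N$, then the $k$-th smallest of them has the same distribution as $\sum_{i=1}^kE_i/(N-i+1)$.

\begin{lemma}\label{lem:opt}
It holds that $\OPT_{n,k}\le(n/m)\,\EE[R(S)]$.
\end{lemma}

\begin{proof}
Write $X_i=h(U_i)$ with $U_1,\ldots,U_n$ independent and uniform on $(0,1)$. The prophet may be taken to select the indices of the $k$ smallest $U_i$. Up to a null event, index $1$ is selected exactly when $U_1<B$, where $B$ is the $k$-th smallest of $U_2,\ldots,U_n$. By symmetry and independence,
\[
\OPT_{n,k}=n\,\EE\Bigl[\int_0^Bh(q)\dd q\Bigr]=\frac nm\,\EE[R(mB)].
\]
Now $B\le-\ln(1-B)$, and $-\ln(1-B)$ is the $k$-th smallest of the $n-1$ independent standard exponentials $-\ln(1-U_i)$, $i\ge2$. It is therefore distributed as $\sum_{i=1}^kE_i/(n-i)$, which is at most $\sum_{i=1}^kE_i/m$. Hence $mB$ is stochastically dominated by $S$, and the lemma follows because $R$ is non-decreasing.
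\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:nls} gives the existence and uniqueness of $\theta^\star$. The bound is trivial when $n=k$. When $n>k$, Lemmas~\ref{lem:alg} and~\ref{lem:opt} give $V_k(n)\ge(m/n)\,\OPT_{n,k}\sum_j\theta_j^\star$ for every $F$, and $m/n=1-k/n$. Finally, \eqref{eq:bpv} follows because $24\ln(n)^2\ge1$ for $n\ge2$.
\end{proof}

\subsection{Analysis of the System and Proof of Lemma~\ref{lem:nls}}\label{sec:nls}

The system is triangular, so it is enough to understand a single equation. Extend $L$ by $0$ on $(-\infty,0]$ and by $k$ on $[1,\infty)$. The extension is continuous, bounded and non-decreasing.

\begin{proposition}\label{prop:one}
Let $f:[0,1]\to\RR_+$ be continuous, non-decreasing, and positive on $(0,1]$. There is exactly one pair of a number $\lambda>0$ and a $C^1$ function $z$ on $[0,1]$ such that
\begin{equation}\label{eq:one}
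z'=\lambda f-L(z),\qquad z(0)=0,
\end{equation}
and $z(1)=1$. Moreover, $z$ is non-decreasing, and $0<z<1$ on $(0,1)$.
\end{proposition}

\begin{proof}
By Peano's theorem, an initial value problem whose right-hand side is continuous and bounded on $[0,1]\times\RR$ has a solution on all of $[0,1]$ \citep[Chapter II]{Hartman64}. So \eqref{eq:one} has a solution $z_\lambda$ for each $\lambda\ge0$. Take any solutions for parameters $\lambda\le\mu$. Their difference $w=z_\mu-z_\lambda$ satisfies $w(0)=0$ and
\[
w'=(\mu-\lambda)f-\bigl(L(z_\mu)-L(z_\lambda)\bigr).
\]
Since $w'\ge0$ wherever $w<0$, we have $w\ge0$. This in turn gives $w'\le(\mu-\lambda)f(1)$, and so
\[
0\le z_\mu-z_\lambda\le(\mu-\lambda)f(1).
\]
Hence $z_\lambda$ is unique and $z_\lambda(1)$ is continuous in $\lambda$. As $z_\lambda\equiv0$ for $\lambda=0$, and $z_\lambda(1)\ge\lambda\int_0^1f(t)\dd t-k$, some $\lambda>0$ has $z_\lambda(1)=1$. Two such values $\lambda<\mu$ would give $w(1)=0$ and $w'(1)=(\mu-\lambda)f(1)>0$, which contradicts $w\ge0$. Write $z$ for the solution just found.

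Suppose that $z'(b)<0$ for some $b$. Since $z'(0)\ge0$, there is a last time $a<b$ with $z'(a)=0$. Then $z(b)<z(a)$ and $f(b)\ge f(a)$, so \eqref{eq:one} gives $z'(b)\ge z'(a)=0$, a contradiction. Thus $z$ is non-decreasing.

If $z(b)=0$ for some $b>0$, then $z$ vanishes on $[0,b]$, and \eqref{eq:one} gives $f(b)=0$, which is excluded. Suppose finally that $z$ first reaches $1$ at a time $b<1$. Then $z$ is constant on $[b,1]$, so $\lambda f(b)=L(1)=k$. It follows that $z'\le k-L(z)$ on $[0,b)$, and by \eqref{eq:L},
\[
b\ge\int_0^b\frac{z'(t)}{k-L(z(t))}\dd t=\int_0^1\frac{\mathrm{d}s}{k-L(s)}=\int_0^\infty\frac{x^{k-1}e^{-x}}{\Gamma_{k+1}(x)}\dd x.
\]
The last integral is infinite, because $\Gamma_{k+1}(x)\sim x^ke^{-x}$ as $x\to\infty$. This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nls}]
We proceed in the order $j=k,k-1,\ldots,1$. The $j$-th equation of \eqref{eq:nls} is \eqref{eq:one} with $f=f_{j+1}$ and $\lambda=1/\theta_j$, together with the condition $z_j(1)=1$. The function $f_{k+1}\equiv1$ meets the hypotheses of Proposition~\ref{prop:one}. Whenever $f_{j+1}$ meets them, the proposition provides a unique pair $(\theta_j^\star,z_j)$, with $z_j$ non-decreasing and $0<z_j<1$ on $(0,1)$. Then $f_j=\theta_j^\star L(z_j)$ meets the hypotheses as well, and the induction continues.
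\end{proof}

\section{Final Remarks}

The proof does not require the prophet to have the same number of selections as the decision-maker. To compete against the $\ell$ largest values, let $S$ be a sum of $\ell$ exponentials, define $G$ and $L$ accordingly, and take $m=n-\max\{k,\ell\}$. Then $L(1)=\ell$ and $W_k(0)\le V_k(n)$, and the same steps give
\[
V_k(n)\ge\Bigl(1-\frac{\max\{k,\ell\}}{n}\Bigr)\OPT_{n,\ell}\sum_{j=1}^k\theta_j,
\]
where $\theta$ solves \eqref{eq:nls} for the new function $L$. This is a finite-$n$ version of the asymptotic bound of \citet{MGLP25}.

Our argument bounds the value of the optimal policy directly. It neither uses nor reproves the linear programming characterization of $\gamma_{n,k}$ by \citet{BPV25}, and it does not construct a quantile policy as their dual solution does. For $k=1$, the factor $1-k/n$ can be removed \citep{CFHOV21}. We do not know whether the same is true for $k\ge2$, and we do not address whether $\sum_j\theta_j^\star$ is tight.

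\end{document}
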